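# When is Bayesian conditioning computable? A converse to Bayes' rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ackerman, Freer and Roy proved that conditioning is not computable in general, and posed the challenge of characterizing when it is. We solve this problem for statistical models on arbitrary computable Polish spaces. A model admits an algorithm that turns priors into posteriors, in mean square, if and only if it has a lower semicomputable likelihood outside a set of observations that reveal the parameter exactly. The inference problem of every model is either continuous or, relative to an oracle, Weihrauch equivalent to the limit operator. On effectively locally compact parameter spaces, if each prior computes its own posterior, then one algorithm works for all priors. We also prove converses to the known sufficient conditions for pointwise conditioning, and determine exactly which additive noises make conditioning computable.

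## 1. Introduction

### Previous results

Ackerman, Freer and Roy [2] constructed a computable joint distribution whose conditional distribution encodes the halting problem. In [1] they showed that the disintegration operator, on measures with a unique continuous disintegration, is strongly Weihrauch equivalent to the limit operator Lim. Hoyrup, Rojas and Weihrauch [5] found the same Weihrauch degree for Radon–Nikodym derivatives.

On the positive side, [2] shows that conditioning is computable for discrete observations, for suitable bounded computable conditional densities, and under independent additive noise with such a density. It states the remaining problem as follows:

> "The challenge for mathematical theory is to explain the widespread success of probabilistic methods and characterize the circumstances when conditioning is possible."

To my knowledge, the existing results are counterexamples, worst-case bounds and sufficient conditions. Recent work such as [9] gives explicit disintegration formulas under hypotheses on both the prior and the observation map. For weak continuity of inference in the prior, the standard sufficient conditions are regular additive noise [10] and continuity of the model in total variation [3].

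### Setting

Let $\Theta$ and $X$ be computable Polish spaces. Write $P(Y)$ for the space of probability measures on $Y$ with the Prokhorov metric. A **model** is a computable map $\theta\mapsto k_\theta$ from $\Theta$ to $P(X)$. A prior $\pi\in P(\Theta)$ determines a joint law $\pi\otimes k$ on $\Theta\times X$ and a marginal $\pi k$ on $X$. For $\varphi:\Theta\to[0,1]$, write
$$u^\pi_\varphi(x)=\mathbb E[\varphi(\theta)\mid x].$$

Fix standard dense families $(\varphi_j)$ on $\Theta$ and $(g_i)$ on $X$ of computable $[0,1]$-valued functions (see §2). A **posterior table** for $\pi$ is a function $(j,n)\mapsto i$ such that
$$\|u^\pi_{\varphi_j}-g_i\|_{L^2(\pi k)}<2^{-n}.$$
Let $\mathrm{Post}_k$ be the problem of producing a table from a name of $\pi$. As all the functions are bounded, this is the $L^1$ notion of computability used in [2, 5]. The stronger pointwise notion is treated in Theorems 5 and 6.

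**Definition.** A **Bayes decomposition** of $k$ consists of $\lambda\in P(X)$ and continuous maps $p^m:\Theta\to L^1(\lambda)$, $m\in\mathbb N$, with the following two properties.

1. For all $\theta$ and $m$, we have $0\le p^m_\theta\le p^{m+1}_\theta$ and $p^m_\theta\lambda\le k_\theta$. Put $p_\theta=\sup_m p^m_\theta$ and $e_\theta=k_\theta-p_\theta\lambda$.
2. For every $\sigma$-compact $K\subseteq\Theta$ there are a Borel set $D\subseteq X$ and a Borel map $t:D\to\Theta$ such that, for all $\theta\in K$,
$$e_\theta=k_\theta|_D,\qquad t(x)=\theta\ \text{ for $k_\theta$-a.e. }x\in D.$$

The decomposition is **effective** if $\lambda$ is computable and the maps $p^m$ are uniformly computable. No effectivity is required of $D$ or $t$.

Thus the observation determines the parameter on $D$, and Bayes' rule with likelihood $p_\theta$ applies off $D$. If $\Theta$ is $\sigma$-compact, one simply takes $K=\Theta$.

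### Results

**Theorem 1 (characterization).** *$\mathrm{Post}_k$ is computable if and only if $k$ has an effective Bayes decomposition. It is continuous if and only if $k$ has a Bayes decomposition.*

Here *continuous* means computable relative to some oracle. Equivalently, by Lemma 7, the minimum mean square error of every bounded continuous function of $\theta$ is weakly continuous in the prior. By relativization, the second assertion characterizes this property for all weakly continuous kernels between Polish spaces.

Call $k$ **ambiguous** if for every $\theta$ there is a prior $\beta$ with $\beta\{\theta\}=0$ and $k_\theta\ll\beta k$. This holds if $|\Theta|\ge2$ and all $k_\theta$ have the same null sets. It also holds whenever $\theta$ has a nontrivial coordinate on which $k_\theta$ does not depend, such as a hyperparameter.

**Corollary 2.** *If $k$ is ambiguous, then $\mathrm{Post}_k$ is computable if and only if $k_\theta=p_\theta\lambda$ for a computable $\lambda\in P(X)$ and a computable map $p:\Theta\to L^1(\lambda)$.*

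**Theorem 3 (dichotomy).** *For every model, $\mathrm{Post}_k\le_{\rm W}\mathrm{Lim}$. If $k$ has no Bayes decomposition, then $\mathrm{Post}_k\equiv_{\rm W}\mathrm{Lim}$ relative to an oracle.*

Call $\Theta$ **effectively locally compact** if it is an increasing union of nonempty, uniformly c.e. open sets $U_N$, with $U_N\subseteq K_N$ for uniformly effectively compact sets $K_N$. Examples are $\mathbb R^d$, $\mathbb N$, $2^\omega$ and $P([0,1])$.

**Theorem 4 (uniformity).** *Let $\Theta$ be effectively locally compact. Suppose that for every oracle $Z$, every $Z$-computable prior has a $Z$-computable posterior table. Then $\mathrm{Post}_k$ is computable.*

So on such spaces, designing a separate algorithm for each prior does not enlarge the class of tractable models.

A **pointwise algorithm** is a partial computable map $B:\subseteq P(\Theta)\times X\to P(\Theta)$ such that, for every $\pi$, the map $B(\pi,\cdot)$ is defined $\pi k$-a.e. and is a version of the posterior. A **bounded computable likelihood** is a partial computable map $L:\subseteq\Theta\times X\to[0,1]$, together with a $\sigma$-finite measure $\xi$ on $X$, such that every $L(\theta,\cdot)$ is defined $\xi$-a.e. and $k_\theta=L(\theta,\cdot)\,\xi$.

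**Theorem 5 (pointwise conditioning).**

*(a) An ambiguous model has a pointwise algorithm if and only if it has a bounded computable likelihood.*

*(b) A model in which every $k_\theta$ has full support has a total pointwise algorithm if and only if it has a total, strictly positive, bounded computable likelihood.*

Part (b) identifies the models for which the disintegration operator of [1] is defined at every $\pi\otimes k$ and is computable in $\pi$. In both settings, if any pointwise algorithm exists, then rejection sampling works: draw $\theta$ from the prior and accept it with probability $L(\theta,x)$.

**Theorem 6 (additive noise).** *Let $\eta$ be a computable probability measure on $\mathbb R^d$ that is not a point mass. Let $k_\theta$ be the law of $\theta+E$, where $E\sim\eta$ and $\theta\in\mathbb R^d$.*

*(a) Every computable prior has a computable posterior table if and only if $\eta$ has a density that is a computable point of $L^1(\mathbb R^d)$.*

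*(b) Every computable prior $\pi$ has a posterior that is computable on a set of $\pi k$-measure one if and only if $\eta$ has a bounded density that is computable on a Lebesgue-conull set.*

In particular, the boundedness hypothesis in the noise theorem of [2] is necessary.

### Examples

* The model $k_\theta=N(\theta,\theta^2)$, with $k_0=\delta_0$, is not continuous in total variation. Still, $\mathrm{Post}_k$ is computable: take $D=\{0\}$, and obtain $p^m$ by multiplying the likelihood by $\min(1,(m|\theta|-1)^+)$.
* For an infinite i.i.d. sample from $\theta\in P([0,1])$, $\mathrm{Post}_k$ is computable: take $p=0$ and let $t$ be the limit of the empirical measures. For any finite sample size $n\geq1$, the model is ambiguous and undominated, so $\mathrm{Post}_k$ is discontinuous.
* Observing $x=\theta^2$ for $\theta\in\mathbb R$ gives a discontinuous problem. No $x>0$ can lie in $D$, so $\lambda$ would need uncountably many atoms.

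## 2. Preliminaries

We use standard computable measure theory [1, 2, 4]. In §§2–7, metrics are truncated at 1. The norm of a measure is its total variation norm. We will use the following fact [4].

**(I)** If a $[0,1]$-valued function is computable on a set of $\mu$-measure one, then its integral is computable, uniformly from $\mu$ and the program. This relativizes.

Start with the rational constants and the distances to ideal points, and close under $+$, $\times$, $\min$ and $\max$. The **basic functions** are the truncations of the resulting functions to $[0,1]$. They are enumerated as $(\varphi_j)$ on $\Theta$ and $(g_i)$ on $X$. By tightness and Stone–Weierstrass, they are $L^2$-dense among the $[0,1]$-valued Borel functions, for every finite measure. Their rational linear combinations are the ideal points of the spaces $L^1$ and $L^2$.

For a finite measure $\mu$ on $\Theta\times X$, define
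$$R_\varphi(\mu)=\inf_i\int(\varphi(\theta)-g_i(x))^2\,d\mu .$$
This is also the infimum over all Borel $g:X\to[0,1]$. Adding a positive measure of mass $c$ to $\mu$ increases $R_\varphi$ by an amount in $[0,c]$. We write $R_\varphi(\pi)=R_\varphi(\pi\otimes k)$ and $R_j=R_{\varphi_j}$. Orthogonality gives
$$\int(\varphi-g)^2\,d(\pi\otimes k)=R_\varphi(\pi)+\|u^\pi_\varphi-g\|^2_{L^2(\pi k)}.\tag{1}$$

The next lemma is an instance of the familiar principle that an orthogonal projection can be computed from its norm.

**Lemma 7.** *The numbers $R_j(\pi)$ are uniformly upper semicomputable from $\pi$. Given $\pi$, one can compute $(R_j(\pi))_j$ from a posterior table, and conversely. From $\pi$, a table, and an $L^2(\pi)$-name of $\varphi:\Theta\to[0,1]$, one can compute $u^\pi_\varphi\in L^2(\pi k)$ and $R_\varphi(\pi)$.*

*Proof.* For basic functions, the left side of (1) is computable from $\pi$. This gives the first two assertions. The third follows because conditional expectation is an $L^2$-contraction and $R_\varphi=\|\varphi\|_2^2-\|u_\varphi\|_2^2$. ∎

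Consequently $\mathrm{Post}_k\le_{\rm W}\mathrm{Lim}$. Moreover, $\mathrm{Post}_k$ is continuous if and only if $R_\varphi$ is continuous on $P(\Theta)$ for every continuous $\varphi:\Theta\to[0,1]$.

For finite measures $\sigma,\tau$, let $[\sigma:\tau]\in L^1(\tau)$ be the density of the $\tau$-absolutely continuous part of $\sigma$. The map $\sigma\mapsto[\sigma:\tau]$ is a linear contraction. If $\varphi=1$ $\alpha$-a.e. and $\varphi=0$ $\beta$-a.e., then
$$u_\varphi^{(\alpha+\beta)/2}=\frac{T}{1+T}\quad\beta k\text{-a.e.},\qquad\text{where }T=[\alpha k:\beta k].\tag{2}$$
The function $u\mapsto\min(u/(1-u),c)$ is computable and $(1+c)^2$-Lipschitz on $[0,1]$. Hence:

**(R)** From such $\alpha,\beta$, a continuous such $\varphi$, a table for $(\alpha+\beta)/2$, and a real $c\ge0$, one can compute $\min(T,c)\in L^1(\beta k)$.

Our analysis rests on the following property of a model.

**(S)** If $F,G\subseteq\Theta$ are disjoint closed sets, $\beta\in P(G)$, and $\alpha_n\to\alpha$ in $P(F)$, then $[\alpha_nk:\beta k]\to[\alpha k:\beta k]$ in $\beta k$-measure.

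**Lemma 8.** *If $\mathrm{Post}_k$ is continuous, then (S) holds.*

*Proof.* Take a continuous $\varphi:\Theta\to[0,1]$ equal to 1 on $F$ and 0 on $G$. Put $\pi_n=(\alpha_n+\beta)/2$ and $\pi=(\alpha+\beta)/2$. Choose a basic $g$ with $\|u^\pi_\varphi-g\|_{L^2(\pi k)}<\varepsilon$. By (1) and continuity of $R_\varphi$, the same inequality holds with $\pi_n$ in place of $\pi$ for all large $n$. Both marginals dominate $\beta k/2$. Therefore $u^{\pi_n}_\varphi\to u^\pi_\varphi$ in $L^2(\beta k)$, and (2) gives (S). ∎

## 3. From a decomposition to an algorithm

Suppose $k$ has an effective Bayes decomposition. By Lemma 7, it suffices to approximate $R_\varphi(\pi)$ from below, uniformly in $\pi$ and basic $\varphi$.

Put $\mu^m=\pi\otimes(p^m\lambda)$ and $\mu^\infty=\pi\otimes(p\lambda)$. Take $D,t$ for a $\sigma$-compact set carrying $\pi$. Then $\mu^\infty$ is the restriction of $\pi\otimes k$ to $\Theta\times D^c$. On $D$, the estimator $\varphi\circ t$ has zero error. Since $\mu^m$ increases to $\mu^\infty$ in total variation,
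$$R_\varphi(\pi)=R_\varphi(\mu^\infty)=\sup_mR_\varphi(\mu^m).$$

It remains to compute $R_\varphi(\mu^m)$. For $i=0,1,2$, the Bochner integral
$$q_i=\int\varphi(\theta)^i\,p^m_\theta\,\pi(d\theta)\in L^1(\lambda)$$
is computable from $\pi$. Indeed, the integrand $f$ is a bounded computable map into $L^1(\lambda)$. We can search for a finite sum $\tilde f$ of basic functions times ideal vectors with $\int\|f-\tilde f\|_1\,d\pi<\varepsilon$, and then integrate $\tilde f$. Finally,
$$R_\varphi(\mu^m)=\int\min_{c\in[0,1]}\,(q_2-2cq_1+c^2q_0)\,d\lambda .$$
The integrand is a computable Lipschitz function of $(q_0,q_1,q_2)$, so the integral is computable.

Thus $\mathrm{Post}_k$ is computable. Every Bayes decomposition is effective relative to some oracle, so this proves both "if" assertions of Theorem 1.

## 4. From an algorithm to a decomposition

Together with Lemma 8, the next proposition completes the proof of Theorem 1. Steps 3 and 4 use the classical minimax approach to testing between convex families of measures, due to Kraft and Le Cam. Compare also the work of Mauldin, Preiss and von Weizsäcker [7] on orthogonal kernels.

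**Proposition 9.** *If (S) holds, then $k$ has a Bayes decomposition. If $\mathrm{Post}_k$ is computable, this decomposition is effective.*

*Proof.* Fix a computable dense sequence $(\theta_n)$ of distinct points, finite if $\Theta$ is finite. To obtain one, repeatedly examine the ideal points at increasing precision, and list a point once it is verified to differ from all points listed so far. Fix computable positive rational weights $b_n$ summing to 1, and put
$$\pi_*=\sum_nb_n\delta_{\theta_n},\qquad\lambda=\pi_*k .$$

**Step 1: the likelihood.** Using the lattice operations on measures, define
$$a^m_\theta=\bigvee_{n\le m}\Bigl(k_\theta\wedge m\,d(\theta,\theta_n)\,k_{\theta_n}\Bigr),\qquad p^m_\theta=\frac{da^m_\theta}{d\lambda}.$$
The $n$th term equals
$$\min\bigl([k_\theta:k_{\theta_n}],\,m\,d(\theta,\theta_n)\bigr)\,k_{\theta_n}.\tag{3}$$
By (S) for point masses, this term is continuous in total variation at each $\theta\ne\theta_n$. It is also continuous at $\theta_n$, because its mass is at most $m\,d(\theta,\theta_n)$. So $p^m$ is continuous.

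The measures $a^m_\theta$ increase to a measure $a_\theta=p_\theta\lambda$. Taking densities with respect to $k_\theta+\lambda$, we see that $a_\theta$ and $e_\theta=k_\theta-a_\theta$ satisfy
$$a_\theta\ll\sum_{n:\,\theta_n\ne\theta}b_nk_{\theta_n},\qquad e_\theta\perp k_{\theta_n}\ \text{ whenever }\theta_n\ne\theta.\tag{4}$$

Suppose $\mathrm{Post}_k$ is computable. To approximate the density in (3) within $\varepsilon$ in $L^1(k_{\theta_n})$, wait until either $m\,d(\theta,\theta_n)<\varepsilon$ or $\theta\neq\theta_n$ is verified. In the first case output 0. In the second, apply (R) to $\delta_\theta$ and $\delta_{\theta_n}$.

Because the $\theta_n$ are distinct, the indicator of $\{\theta_n\}$ is uniformly computable in $L^2(\pi_*)$. Its posterior mean is $b_n\,dk_{\theta_n}/d\lambda$. So multiplication by $dk_{\theta_n}/d\lambda$ is a uniformly computable isometry $L^1(k_{\theta_n})\to L^1(\lambda)$. It follows that the maps $p^m$ are uniformly computable.

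It remains to construct $D$ and $t$, using only (S).

**Step 2: if $F,G$ are disjoint compact sets, $\alpha\in P(F)$ and $\beta\in P(G)$, then $\alpha e\perp\beta k$.**

First let $\alpha=\delta_\theta$. Choose a closed neighbourhood $G'$ of $G$ that omits $\theta$. Choose $\beta_l\to\beta$, each supported on finitely many points $\theta_n\in G'$. By (4), $[\beta_lk:k_\theta]=0$ $e_\theta$-a.e. By (S), these functions converge in $k_\theta$-measure to $[\beta k:k_\theta]$, which therefore also vanishes $e_\theta$-a.e. Since $e_\theta\le k_\theta$, this means $e_\theta\perp\beta k$.

For general $\alpha$, let $\alpha_l$ be the empirical measures of an i.i.d. sample from $\alpha$. Almost surely $\alpha_l\to\alpha$ weakly. By the strong law of large numbers in the separable Banach space $L^1(\lambda)$, almost surely also $\|\alpha_la-\alpha a\|\to0$. Fix a sample with both properties. The point-mass case gives
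$$[\alpha_lk:\beta k]=[\alpha_la:\beta k]\longrightarrow[\alpha a:\beta k]\quad\text{in }L^1(\beta k).$$
By (S), the left side converges in measure to $[\alpha k:\beta k]$. Hence $[\alpha e:\beta k]=0$, as claimed.

**Step 3: for disjoint nonempty compact $F,G$, there is a Borel set $S_{F,G}$ that carries $e_\theta$ for every $\theta\in F$ and is $k_{\theta'}$-null for every $\theta'\in G$.**

For continuous $g:X\to[0,1]$, put
$$H_m(\alpha,\beta,g)=\int(1-g)\,d(\alpha k-\alpha a^m)+\int g\,d(\beta k).$$
This is continuous and affine in $(\alpha,\beta)\in P(F)\times P(G)$, affine in $g$, and nonincreasing in $m$. By Step 2, $\inf_{m,g}H_m(\alpha,\beta,g)=0$ for each $(\alpha,\beta)$.

Fix $l$. By compactness of $P(F)\times P(G)$, there are an $m$ and a finite set $\Gamma$ of functions such that $\min_{g\in\Gamma}H_m(\alpha,\beta,g)<2^{-l}$ for all $(\alpha,\beta)$. By the minimax theorem, a single convex combination $h_l$ of $\Gamma$ satisfies $H_m(\alpha,\beta,h_l)\le2^{-l}$ for all $(\alpha,\beta)$. In particular,
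$$\int(1-h_l)\,de_\theta+\int h_l\,dk_{\theta'}\le2^{-l}\qquad(\theta\in F,\ \theta'\in G).$$
Summing over $l$ shows that $S_{F,G}=\{x:h_l(x)\to1\}$ has the required properties.

**Step 4: the decoder.** Let $K=\bigcup_NK_N$ with each $K_N$ compact. Enlarge $K$ so that it contains every $\theta_n$. Let $\mathcal F$ be the countable family of nonempty intersections of a $K_N$ with a closed ideal ball. For $F\in\mathcal F$, choose $z_F\in F$ and put
$$S_F=\bigcap\{S_{F,G}:G\in\mathcal F,\ G\cap F=\emptyset\},$$
where the empty intersection is $X$. Then $S_F$ carries $e_\theta$ for $\theta\in F$, and is $k_\theta$-null for $\theta\in K\setminus F$.

Let $t_l(x)=z_F$ for the first $F\in\mathcal F$ of diameter at most $2^{-l}$ with $x\in S_F$, if there is one. Let $D$ be the Borel set on which all $t_l$ are defined and converge, and let $t=\lim_l t_l$.

Fix $\theta\in K$. For $k_\theta$-a.e. $x$, every $F$ with $x\in S_F$ contains $\theta$. Hence $t=\theta$ $k_\theta$-a.e. on $D$. For $e_\theta$-a.e. $x$, all $t_l(x)$ are moreover defined, so $D$ carries $e_\theta$.

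Finally, $D\cap\{t\ne\theta\}$ is $k_\theta$-null, and $D\cap\{t=\theta\}$ is $k_{\theta_n}$-null whenever $\theta_n\ne\theta$. By (4), $a_\theta(D)=0$. Thus $e_\theta=k_\theta|_D$. ∎

**Proof of Corollary 2.** Sufficiency is Theorem 1 with $D=\emptyset$. For necessity, take an effective Bayes decomposition. Given $\theta$, choose $\beta$ as in the definition of ambiguity, and a $\sigma$-compact $K\ni\theta$ carrying $\beta$. The set $D\cap\{t=\theta\}$ is $\beta k$-null, hence $k_\theta$-null. So $e_\theta=0$. The error $\|p_\theta-p^m_\theta\|_1=1-\|p^m_\theta\|_1$ is then computable and tends to 0, so $p$ is computable. ∎

## 5. The dichotomy

**Proof of Theorem 3.** The upper bound was noted after Lemma 7. If $k$ has no Bayes decomposition, then (S) fails by Proposition 9. This is a discontinuity of a linear map, so we can use the coding method of Pour-El and Richards [8].

Let $F,G,\beta$ and $\alpha_s\to\alpha_\infty$ witness the failure. Put $T_s=[\alpha_sk:\beta k]$ for $s\le\infty$, and
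$$\rho(f,f')=\int\min(1,|f-f'|)\,d(\beta k).$$
After passing to a subsequence, there is a rational $\varepsilon\in(0,1)$ such that $\rho(T_s,T_\infty)>\varepsilon$ and $d(\alpha_s,\alpha_\infty)\le2^{-s}$ for all finite $s$. Work relative to an oracle that computes $\beta$, the sequences $(\alpha_s)_{s\le\infty}$ and $(T_s)_{s\le\infty}$, and a continuous function separating $F$ from $G$.

We reduce the problem EC of deciding a set $E\subseteq\mathbb N$ from an enumeration of it. This problem is Weihrauch equivalent to Lim [1]. Let $s(n)$ be the stage at which $n$ enters $E$, or $\infty$ if it never does. Put $c=\varepsilon/4$ and $w_n=(1-c)c^n$. The prior
$$\alpha=\sum_nw_n\alpha_{s(n)}$$
is computable from the enumeration, and $T=[\alpha k:\beta k]=\sum_nw_nT_{s(n)}$. By (R) and the bound $\beta k(T>N)\le1/N$, a table for $(\alpha+\beta)/2$ lets us compute $T$ in the metric $\rho$.

Suppose $s(0),\dots,s(n-1)$ are known. We can then compute, in the metric $\rho$,
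$$T'=w_n^{-1}\Bigl(T-\sum_{i<n}w_iT_{s(i)}\Bigr).$$
It satisfies $\|T'-T_{s(n)}\|_1\le c/(1-c)\le\varepsilon/3$. So $\rho(T',T_\infty)$ is at most $\varepsilon/3$ if $n\notin E$, and at least $2\varepsilon/3$ if $n\in E$. This decides whether $n\in E$, and the enumeration then gives $s(n)$. ∎

## 6. Uniformity

We prove Theorem 4 by an effective gliding-hump argument. The difficulty is that conditioning is nonlinear: a hard prior can become easy when mixed with another prior. Lemma 10 shows that this cannot happen for three different mixing weights at once.

In this section, priors may be unnormalized. Define $R^s_j$ like $R_j$, but using only $g_0,\dots,g_s$, and put
$$\Delta^s_j(\pi)=R^s_j(\pi)-R_j(\pi)=\min_{i\le s}\|u^\pi_{\varphi_j}-g_i\|^2_{L^2(\pi k)}.$$
The function $R^s_j$ is computable. The function $\Delta^s_j=\sup_{s'}(R^s_j-R^{s'}_j)$ is lower semicomputable and nonincreasing in $s$. Adding mass $c$ to $\pi$ changes each of $\Delta^s_j$ and $R^s_j-R^{s'}_j$ by at most $c$.

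**Lemma 10.** *From rationals $\varepsilon,w\in(0,1]$ one can compute a rational $\delta>0$ and a function $s\mapsto s^*$ with the following property. For all $j,s$, all measures $\rho$ on $\Theta$ of mass at most 1, and all $\nu\in P(\Theta)$,*
$$\max_{i=1,2,3}\Delta^s_j(\rho+iw\nu)\le\delta\quad\Longrightarrow\quad\Delta^{s^*}_j(\nu)\le\varepsilon .$$

*Proof.* Let $u$ and $u_i$ be the posterior means of $\varphi_j$ under $\nu$ and $\rho+iw\nu$. Let $r\in[0,1]$ be the density of $w\,\nu k$ with respect to $(\rho+w\nu)k$. Then, $\nu k$-a.e.,
$$u_2=\frac{u_1+ru}{1+r},\qquad u_3=\frac{u_1+2ru}{1+2r}.\tag{5}$$
With $\gamma=\varepsilon w/4$, we have $\nu k(r<\gamma)\le2\gamma/w=\varepsilon/2$.

Regard (5) as defining a map $(u_1,u,r)\mapsto(u_1,u_2,u_3)$ on the compact set $Q=[0,1]^2\times[\gamma,1]$. The image point determines $u$. If $u_2=u_1$, then $u=u_1$. Otherwise,
$$\frac1{u-u_1}=\frac2{u_3-u_1}-\frac1{u_2-u_1}.$$
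By compactness, $u$ is a continuous function of the image point. So there is a rational polynomial $M$ with $|M(u_1,u_2,u_3)-u|<\varepsilon/4$ on $Q$, and we can find one by search. Compute a rational Euclidean Lipschitz constant $\Lambda\ge1$ for $M$ on $[0,1]^3$, and put $\delta=\varepsilon w/(24\Lambda^2)$.

Under the hypothesis, there are $h_1,h_2,h_3\in\{g_0,\dots,g_s\}$ with $\|u_i-h_i\|^2_{L^2(\nu k)}\le\delta/w$. The truncation $g$ of $M(h_1,h_2,h_3)$ to $[0,1]$ is basic, and
$$\|u-g\|^2_{L^2(\nu k)}\le\frac\varepsilon2+2\Bigl(\frac\varepsilon4\Bigr)^2+\frac{6\Lambda^2\delta}{w}\le\varepsilon .$$
Let $s^*$ bound the indices of the finitely many possible $g$. ∎

**Proof of Theorem 4.** Let $(\Phi_e)$ enumerate the partial computable functions. Let each $n$ code a quadruple $(e,j,l,N)$. Put $w_0=1/6$. Let $\delta_n$ and the operation $*$ be given by Lemma 10 for $(2^{-l},w_n)$, and put $w_{n+1}=\min(w_n/2,\delta_n/12)$. Then
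$$3\sum_nw_n\le1,\qquad3\sum_{n'>n}w_{n'}\le\delta_n/2.\tag{6}$$
The space $C=\prod_n\bigl(\{1,2,3\}\times P(K_{N(n)})\bigr)$ is effectively compact. A point $(i_n,\nu_n)_n$ of $C$ computably determines the measure $\pi=\sum_ni_nw_n\nu_n$.

Requirement $n=(e,j,l,N)$ waits for $\Phi_e(n)$ to halt, say with value $s$. It then searches for a prior $\nu$, with rational weights on finitely many ideal points of $U_N$, such that $\Delta_j^{s^*}(\nu)>2^{-l}$. If it finds one, it **acts** as follows.

By Lemma 10, at each point of $C$ there are $i\in\{1,2,3\}$ and $s'$ with
$$(R^s_j-R^{s'}_j)\Bigl(\sum_{n'<n}i_{n'}w_{n'}\nu_{n'}+iw_n\nu\Bigr)>\delta_n.\tag{7}$$
By effective compactness, we can find one $s'$ that works at all points, with $i$ depending on the point. The requirement imposes the effectively closed constraint
$$(R^s_j-R^{s'}_j)(\pi)\ge\delta_n/2.\tag{8}$$

The points satisfying all imposed constraints form an effectively closed set $C'\subseteq C$. This set is nonempty. Choose the coordinates in order; when requirement $n$ acts, take $\nu_n=\nu$ and $i_n$ as in (7). By (6), the later coordinates cannot destroy (8).

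The hyperimmune-free basis theorem [6] states that every nonempty $\Pi^0_1$ class in $2^\omega$ has a member $Z$ such that every total $Z$-computable function is bounded by a computable function. An effectively compact set is a computable image of a $\Pi^0_1$ class. So some such $Z$ computes a point of $C'$. Let $\pi$ be the corresponding measure.

By hypothesis, $Z$ computes a table for the normalization of $\pi$. Hence $Z$ computes a function $n\mapsto s(n)$ with $\Delta^{s(n)}_{j(n)}(\pi)<\delta_n/2$. Choose a total $\Phi_e$ bounding this function. No requirement with first coordinate $e$ can act, since (8) would then fail.

Fix this $e$. Given $j,l,N$, put $s=\Phi_e(e,j,l,N)$. Since the search fails, lower semicontinuity gives $\Delta^{s^*}_j(\nu)\le2^{-l}$ for every prior $\nu$ carried by $U_N$.

Now, given any prior $\pi'$ and any $j,l$, find $N$ with $\pi'(U_N)>1-2^{-l}$. Then $\Delta^{s^*}_j(\pi')\le2^{1-l}$. So the computable number $R^{s^*}_j(\pi')$ approximates $R_j(\pi')$ within $2^{1-l}$. Lemma 7 finishes the proof. ∎

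**Remark.** The oracles in Theorems 3 and 4 cannot be omitted.

There is an uncountable $\Pi^0_1$ class $A\subseteq2^\omega$ that is null for every computable measure. To build one, reserve disjoint blocks of coordinates, one of length $m\geq1$ for each pair $(e,m)$, and leave infinitely many coordinates free. If the $e$th program for a measure certifies that some word on that block has probability below $2^{1-m}$, require the first such word to occur there.

Let $\Theta=2^\omega\times\{0,1\}$. Let $k_{(z,i)}$ be the law of the sequence that copies $z$ until $z$ leaves a fixed computable tree for $A$, and then continues with fair coin flips. This model is ambiguous and undominated, so $\mathrm{Post}_k$ is discontinuous.

Yet every computable prior gives $A\times\{0,1\}$ measure zero, and so has a computable table by the argument of §3. There, take $\lambda$ to be the fair-coin measure, and let $p^m_{(z,i)}$ be the density of $k_{(z,i)}$ if $z$ has left the tree by level $m$, and 0 otherwise.

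## 7. Pointwise conditioning

**Proof of Theorem 5.**

**Sufficiency.** This is the argument of [2], and it applies to any model. We may assume that the domain of $L$ is Borel, since partial computable maps extend to $G_\delta$ sets. By Fubini, for $\xi$-a.e. $x$ the function $L(\cdot,x)$ is defined $\pi$-a.e. At such $x$, set
$$B(\pi,x)(\varphi)=\frac{\int\varphi(\theta)L(\theta,x)\,\pi(d\theta)}{\int L(\theta,x)\,\pi(d\theta)}$$
whenever the denominator is positive, which holds $\pi k$-a.e. This is the posterior, and it is computable by (I). It is total if $L$ is total and positive.

**A perturbation bound.** Now let $B$ be a pointwise algorithm. For $\theta\ne\theta'$, put
$$\psi_{\theta,\theta'}(z)=\min\bigl(1,\,2d(z,\theta)/d(\theta,\theta')\bigr).$$
Every $z\in\Theta$ satisfies $\psi_{\theta,\theta'}(z)=1$ or $\psi_{\theta',\theta}(z)=1$.

Suppose $B(\delta_\theta,x)=\delta_\theta$. Since $B$ is continuous on its domain, there are an ideal ball $V\ni x$ and a rational $c\in(0,1)$ such that
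$$B(\pi,x')(\psi_{\theta,\theta'})<\tfrac12\quad\text{for all }(\pi,x')\in\operatorname{dom}B\text{ with }d(\pi,\delta_\theta)\le c,\ x'\in V.\tag{9}$$
Since $B$ is computable, from $\theta,\theta'$ we can enumerate pairs $(V,c)$ satisfying (9) whose balls cover all such $x$.

If $\psi_{\theta,\theta'}(z)=1$, apply (9) to $\pi=(1-c)\delta_\theta+c\delta_z$. The posterior probability of $z$ is below $1/2$ a.e. on $V$. Therefore
$$c\,k_z\le k_\theta\ \text{ on }V,\qquad\text{for every }z\text{ with }\psi_{\theta,\theta'}(z)=1.\tag{10}$$

**Necessity in (a).** By (I), $B$ lets us compute the numbers $R_j(\pi)$, so $\mathrm{Post}_k$ is computable. Use $\theta_n,b_n,\pi_*,\lambda,p$ from Proposition 9. Ambiguity gives $e_\theta=0$, as in Corollary 2. We have $\sum_nb_np_{\theta_n}=1$ $\lambda$-a.e. Together with (4), this shows:
$$\text{for $\lambda$-a.e. }x,\text{ at least two of the numbers }p_{\theta_n}(x)\text{ are positive.}\tag{11}$$

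For each $n\ne n'$, enumerate the pairs in (9) for $(\theta_n,\theta_{n'})$ and for $(\theta_{n'},\theta_n)$. Intersect each ball of the first list with each ball of the second. Using (10) and $p_{\theta_n}\le1/b_n$, we obtain a computable list of c.e. open sets $V_i$ and rationals $C_i\ge1$ such that
$$p_z\le C_i\quad\lambda\text{-a.e. on }V_i,\qquad\text{for every }z\in\Theta.$$
We have $B(\delta_{\theta_n},x)=\delta_{\theta_n}$ for $k_{\theta_n}$-a.e. $x$. So by (11), the $V_i$ cover $\lambda$-almost all of $X$.

Choose uniformly computable $h_i:X\to[0,1]$ with $\{h_i>0\}=V_i$, and put $h=\sum_i2^{-i-1}h_i/C_i$. Then $h$ is computable and positive $\lambda$-a.e. Moreover $hp_\theta\le1$ $\lambda$-a.e., for every $\theta$.

Two runs of $B$ recover the likelihood pointwise. Define
$$v(\theta,x)=B(\pi_*,x)\bigl(d(\theta,\cdot)\bigr),\qquad v'(\theta,x)=B\bigl(\tfrac12(\pi_*+\delta_\theta),x\bigr)\bigl(d(\theta,\cdot)\bigr).$$
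For each $\theta$, Bayes' rule and (11) give, $\lambda$-a.e.,
$$v=\sum_nb_n\,d(\theta,\theta_n)\,p_{\theta_n}>0,\qquad v'=\frac{v}{1+p_\theta}.\tag{12}$$
Thus $p_\theta=v/v'-1$ a.e. Let $L$ be the truncation of $h\cdot(v/v'-1)$ to $[0,1]$, and let $\xi=\lambda/h$. This is a bounded computable likelihood.

**Necessity in (b).** If $|\Theta|=1$, take $L=1$. Otherwise, note that full support and continuity give $B(\delta_\theta,x)=\delta_\theta$ for all $\theta$ and $x$.

Fix $\theta,x$ and some $\theta'\ne\theta$. Apply (10) to both $(\theta,\theta')$ and $(\theta',\theta)$, noting that $\psi_{\theta,\theta'}(\theta')=1$. We obtain a neighbourhood of $x$ and a constant $C$ such that $k_z\le Ck_\theta$ on that neighbourhood, for all $z$. So all the $k_\theta$ are equivalent and the model is ambiguous. The construction in (a) applies, and now the $V_i$ cover $X$, so $h>0$ everywhere.

Integrating $k_z\le Ck_\theta$ against $\pi_*$ gives $p_\theta\ge1/C$ a.e. near $x$. Hence each $p_\theta$ is locally essentially bounded above and away from 0. By (12), for fixed $\theta$ the functions $v$, $v'$ and $v/v'-1$ are locally essentially bounded away from 0. Since $v,v'$ are continuous and $\lambda$ has full support, all three are positive everywhere. So $L$ is total and positive. ∎

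## 8. Additive noise

**Proof of Theorem 6.**

**Sufficiency.** Let $f$ be the density of $\eta$. For (a), translation is computable on $L^1(\mathbb R^d)$. Apply Theorem 1 with a Gaussian $\lambda=\gamma\,dx$, with $p^m_\theta=f(\cdot-\theta)/\gamma$, and with $D=\emptyset$. For (b), let $C$ be a rational bound on $f$. Apply the sufficiency argument of §7 with $L(\theta,x)=f(x-\theta)/C$ and $\xi=C\,dx$.

**A reference prior.** Choose a rational $r>0$ such that the support of $\eta$ has diameter greater than $6r$. Let $\beta$ have a bounded computable density $b$ with $\{b>0\}=\{|\theta|>3r\}$. Then $\beta k$ has the density
$$q(x)=\int b(x-y)\,\eta(dy),$$
which is bounded, computable and everywhere positive.

**Necessity in (a).** Write $\eta=f\,dx+\sigma$ with $\sigma$ singular. Let $\alpha$ be any computable prior carried by $\{|\theta|\le2r\}$, and let $T=[\alpha k:\beta k]$. By hypothesis and (R), the number
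$$\int T\,d(\beta k)=\sup_N\int\min(T,N)\,d(\beta k)$$
is left-c.e. Hence:
$$\text{the mass of the Lebesgue-singular part of }\alpha*\eta\text{ is right-c.e.}\tag{13}$$
Taking $\alpha=\delta_0$ shows that $\|\sigma\|$ is right-c.e.

Suppose $\sigma\ne0$. Choose a noncomputable left-c.e. real $\Omega\in(0,\|\sigma\|)$. Then $c=\Omega/\|\sigma\|\in(0,1)$ is left-c.e., so $c=\sum_sc_s$ for a computable sequence of nonnegative rationals. Let $\upsilon$ be uniform on a rational cube inside $\{|\theta|\le2r\}$. Let $\alpha_s$ be uniformly computable, finitely supported priors on that cube, within $2^{-s}$ of $\upsilon$. Put
$$\alpha=\sum_sc_s\alpha_s+(1-c)\upsilon .$$
This prior is computable, because it is within $2^{-S}$ of $\sum_{s<S}c_s\alpha_s+(1-\sum_{s<S}c_s)\upsilon$.

Each $\alpha_s*\eta$ has singular mass $\|\sigma\|$, while $\upsilon*\eta$ is absolutely continuous. So the singular mass of $\alpha*\eta$ is $c\|\sigma\|=\Omega$. This contradicts (13), and hence $\sigma=0$.

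For $\alpha=\delta_0$, the functions $q\min(T,N)$ are uniformly computable in $L^1(\mathbb R^d)$ and increase to $f$. Since $\|f\|_1=1$, the density $f$ is computable in $L^1$.

**Necessity in (b).** By (I), Lemma 7 and part (a), $\eta$ has a density $f$. Under the prior $(\delta_0+\beta)/2$, the posterior mean of a computable function separating the two components is $u=f/(f+q)$. So $f=qu/(1-u)$ is computable on a conull set. In particular, there are uniformly c.e. open sets $W_n$ that agree with $\{f>4^n\}$ up to null sets.

Suppose $f$ is not essentially bounded. Let $(y_n)$ list the rational points of the open Euclidean ball $U(0,r)$, each infinitely often. There are two cases.

* *The density $f$ is essentially unbounded on $U(z,r)$ for some rational $z$.* Compute rational points $z_n\in W_n\cap U(z,r)$.
* *The density $f$ is essentially bounded on bounded sets.* Put $z=0$. Replace $\beta$ by the uniform distribution on a rational ball $U(0,r')$ so large that the new density $q$ of $\beta k$ is positive on $U(0,r)$. Compute rational points $z_n\in W_n$ with $|z_n|>r'+r+1$.

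In either case, put $\vartheta_n=z+y_n-z_n$ and $\alpha=\sum_n2^{-n-1}\delta_{\vartheta_n}$. This prior is computable, and its support is at positive distance from that of $\beta$. For a.e. $x$ near $z+y_n$,
$$(\alpha*f)(x)\ge2^{-n-1}f(x-\vartheta_n)>2^{n-1}.$$
So $\alpha*f$ is essentially unbounded on every nonempty open subset of $U(z,r)$, although it is finite a.e.

Under $(\alpha+\beta)/2$, the marginal is equivalent to Lebesgue measure on $U(z,r)$. There, the posterior mean of a continuous function separating the two supports is
$$\frac{\alpha*f}{\alpha*f+q}.$$
This function is less than 1 a.e., but has essential supremum 1 on every nonempty open subset of $U(z,r)$. No version of it is continuous on a conull set. So the posterior of this computable prior is not computable on any set of marginal measure one, a contradiction.

Therefore $f$ is essentially bounded, and truncating it at a rational bound gives the required density. ∎
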